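\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\rate}{\mathbb I}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Two test functions and the KLS conjecture]{Large deviations, two test functions,\\ and the KLS conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KLS conjecture, Poincar\'e inequality, large and moderate deviations, $\ell_p^n$-balls}
\subjclass[2010]{Primary: 60F10, 52A23}

\begin{abstract}
Alonso-Guti\'errez, Prochno, and Th\"ale showed that the Kannan--Lov\'asz--Simonovits (KLS) conjecture restricts the speed and the rate function in a large deviations principle for the norms of isotropic log-concave random vectors. Their proof rests on the Gromov--Milman concentration theorem. We give a direct proof which neither quotes nor derives an exponential concentration inequality. It inserts two functions into the Poincar\'e inequality and otherwise needs only the inequalities of Chebyshev and Cauchy--Schwarz. We also shorten the proofs of their two accompanying results on random projections of $\ell_p^n$-balls and remove a hypothesis from one of them.
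\end{abstract}

\maketitle

\section{Introduction and Results}

While analysing random walks used for sampling and volume computation, Kannan, Lov\'asz, and Simonovits \cite{KLS} were led to predict that half-spaces solve the isoperimetric problem in a convex body up to a universal factor. We work with the functional form of this prediction, as in \cite{APT}, and only need it for isotropic random vectors, that is, those with mean zero and identity covariance.

\medskip
\textbf{KLS Conjecture.} \textit{For some universal $C\in(0,\infty)$, the Poincar\'e inequality
\begin{equation}\label{eq:P}
\Var[f(\xi)]\leq C\,\E\|\nabla f(\xi)\|_2^2
\end{equation}
holds in all dimensions, for all isotropic log-concave $\xi$ and all locally Lipschitz $f$ with $\E f(\xi)^2<\infty$.}
\medskip

Proofs of the conjecture appeared in preprints of October 2026. We refer to Bizeul, Klartag, and Lehec \cite{BKL}, who build on a criterion of Song and Zhang and recount the history, and to Balasubramanian and Kasiviswanathan \cite{BK}. Nothing below depends on these works.

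In 2020, Alonso-Guti\'errez, Prochno, and Th\"ale \cite{APT} related the conjecture to large deviations. Random vectors $X_n$ in $\R^d$ are said to obey a large deviations principle (LDP) with speed $s_n>0$ and rate function $\rate:\R^d\to[0,\infty]$ if $\rate$ has compact sublevel sets and each Borel set $A$ satisfies
\begin{equation}\label{eq:LDP}
-\inf_{A^\circ}\rate\leq\liminf_{n\to\infty}\frac{\log\Pro[X_n\in A]}{s_n}\leq\limsup_{n\to\infty}\frac{\log\Pro[X_n\in A]}{s_n}\leq-\inf_{\overline A}\rate .
\end{equation}
On intermediate scales one speaks of a moderate deviations principle (MDP). For positive sequences, $x_n=\omega(y_n)$ means $x_n/y_n\to\infty$, and $x_n\approx y_n$ means that $x_n/y_n$ stays between two positive constants. Our purpose is to give a simple proof of the main theorem of \cite{APT}, which reads as follows.

\begin{thmalpha}[Deviations and the KLS conjecture]\label{thm:A}
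Let $\xi_n$ be isotropic and log-concave in $\R^{k_n}$, where $1\leq k_n\leq n$ and $k_n\to\infty$. Suppose that $X_n=\|\xi_n\|_2/\sqrt{k_n}$ obeys \eqref{eq:LDP} with speed $s_n$ and rate function $\rate$. Then each of the following implies that the KLS conjecture fails:
\begin{itemize}
\item[(a)] $s_n=o(\sqrt{k_n})$, and $\rate$ differs from the function $\rate_0$ that equals $0$ at $1$ and $+\infty$ elsewhere;
\item[(b)] $s_n\approx\sqrt{k_n}$, and $\inf_{t>t_0}t^{-1}\inf_{x>t}\rate(x)=0$ for some $t_0\in(1,\infty)$.
\end{itemize}
\end{thmalpha}

The argument in \cite{APT}, which is also the one described in the survey \cite{Pro}, begins by quoting that \eqref{eq:P} yields $\Pro[|X_n-1|>t]\leq 2e^{-ct\sqrt{k_n}}$ for all $n$ and $t>0$. The substance of the proof lies in this concentration theorem. It is usually obtained by iterating \eqref{eq:P}, either along successive neighbourhoods of a set, following Gromov and V.~Milman \cite{GrM}, or in a recursion for the Laplace transform, following Aida and Stroock \cite{AS}. One could instead quote the much deeper unconditional estimate $\Pro[|X_n-1|\geq t]\leq C'e^{-c\sqrt{k_n}\min\{t,t^3\}}$ of Gu\'edon and E.~Milman \cite{GuM}, which even shows that neither (a) nor (b) can occur.

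Our proof does without such an estimate. Testing \eqref{eq:P} on the norm shows that the distance from $\xi_n$ to the sphere of radius $\sqrt{k_n}$ is bounded in probability. Under (a) or (b), a slowly growing exponential of this distance nevertheless has a diverging second moment. Its mean is then negligible compared with its $L^2$-norm, and it violates \eqref{eq:P}. There is no iteration, and one argument handles both tails and both conditions. The whole proof is in Section \ref{sec:A}, which can be read at once.

The paper \cite{APT} contains two further theorems, logically independent of Theorem \ref{thm:A}, and we include short proofs of these as well. Let $Y_n$ be uniform in the unit ball $\B_p^n$ of $\ell_p^n$, and let $E_n$ be an independent, uniformly distributed $k_n$-dimensional subspace of $\R^n$, with orthogonal projection $P_{E_n}$. Put
\[
\mathscr Z_{n,p}=n^{1/p}\|P_{E_n}Y_n\|_2,\qquad
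m=p^{2/p}\frac{\Gamma(3/p)}{\Gamma(1/p)},\qquad
\kappa=\frac{\Gamma(1/p)\Gamma(5/p)}{\Gamma(3/p)^2}.
\]
Let $G(x)=\frac{x^2-1}{2}-\log x$ for $x>0$ and $H(x)=\frac1p(x^2-m)^{p/2}$ for $x\geq\sqrt m$, both being $+\infty$ elsewhere.

\begin{thmalpha}[The critical scale]\label{thm:B}
Let $1\leq p<\infty$, $k_n\to\infty$, and $k_n=o(n)$. In each of the cases below, $k_n^{-1/2}\mathscr Z_{n,p}$ obeys an MDP with speed $s_n=\min\{k_n,n^{p/2}\}$ and rate function
\[
\rate(x)=\begin{cases}
G(x/\sqrt m)&\text{if }k_n=o(n^{p/2}),\text{ in particular if }p\geq2,\\
\inf_{y\geq\sqrt m}\{G(x/y)+H(y)\}&\text{if }k_n/n^{p/2}\to1,\\
H(x)&\text{if }k_n=\omega(n^{p/2}).
\end{cases}
\]
\end{thmalpha}

\begin{thmalpha}[Subcritical scales]\label{thm:C}
Let $2\leq p<\infty$, $k_n/n\to\lambda\in[0,1]$, $t_n\to\infty$, and $t_n=o(\sqrt{k_n})$. Then $t_n^{-1}(\mathscr Z_{n,p}/\sqrt m-\sqrt{k_n})$ obeys an MDP with speed $t_n^2$ and rate function $x^2/(2\sigma^2)$, where
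\[
\sigma^2=\frac{1-\lambda}{2}+\lambda\Big(\frac{\kappa-1}{4}-\frac1p\Big).
\]
If $\sigma=0$, that is, if $p=2$ and $\lambda=1$, the rate function is $0$ at the origin and $+\infty$ elsewhere.
\end{thmalpha}

\begin{rmk}
The relation to earlier work is as follows.
\begin{itemize}
\item[(a)] Exponential test functions are classical, see \cite{AS,BL}. The use we make of them is closest to the method of Brooks \cite{Bro}, who bounded the bottom of the essential spectrum of a manifold by the decay rate of its volume at infinity. Inequality \eqref{eq:key} below could also be deduced from the sharp exponential integrability in \cite{BL}. Our contribution is the direct derivation.
\item[(b)] For Theorems \ref{thm:B} and \ref{thm:C} we keep the probabilistic representation of \cite{APT18,APT19} and the use of exponential equivalence from \cite{APT}. The linearization in Section \ref{sec:C} is an instance of the delta method, cf.\ \cite{GZ}. The savings come from treating all cases of Theorem \ref{thm:B} together, and from replacing the multivariate MDPs and the constrained minimization in \cite{APT} by one scalar Laplace transform.
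\item[(c)] The number $1/(2\sigma^2)$ is the constant $\alpha_{p,\lambda}$ of \cite{APT}. There, Theorem \ref{thm:C} carries the extra hypothesis that $t_n=o(\sqrt{n-k_n})$ or $n-k_n=o(\sqrt{k_n}/t_n)$, and the remaining range is left open. In Theorem \ref{thm:B} we have corrected misprints in the arXiv version of \cite{APT}: a factor $m$ missing from a denominator in its case (b1), and the endpoint $\sqrt m$ in its cases (b2) and (b3).
\end{itemize}
\end{rmk}

\section{Preliminaries}

This section is needed only for Theorems \ref{thm:B} and \ref{thm:C}.

\subsection{Distributions on $\ell_p^n$-balls}

Let $g_1,g_2,\ldots$ be standard Gaussian, let $Z_1,Z_2,\ldots$ have density proportional to $e^{-|x|^p/p}$, and let $W_n\geq0$, all of these and $E_n$ being independent. Direct integration gives
\begin{equation}\label{eq:moments}
\E Z_1^2=m,\qquad \E Z_1^4=\kappa m^2,\qquad \E|Z_1|^{q+p}=(q+1)\E|Z_1|^q\quad(q\geq0).
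\end{equation}
As in \cite{APT}, we allow the more general random vectors
\begin{equation}\label{eq:Y}
Y_n=\frac{(Z_1,\ldots,Z_n)}{(|Z_1|^p+\ldots+|Z_n|^p+W_n)^{1/p}} .
\end{equation}
By \cite[Theorem 1]{BGMN}, $Y_n$ is uniform in $\B_p^n$ when $W_n$ is exponential with mean $p$. By rotation invariance, for fixed $y\in\R^n$ the variable $\|P_{E_n}y\|_2^2$ has the law of $\|y\|_2^2\sum_{i\leq k_n}g_i^2/\sum_{i\leq n}g_i^2$. Therefore
\begin{equation}\label{eq:rep}
\frac{\mathscr Z_{n,p}}{\sqrt{mk_n}}\overset{d}{=}R_n:=A_1^{1/2}A_2^{-1/2}A_3^{1/2}A_4^{-1/p},
\end{equation}
where, with the dependence on $n$ suppressed,
\[
A_1=\frac1{k_n}\sum_{i=1}^{k_n}g_i^2,\qquad A_2=\frac1n\sum_{i=1}^ng_i^2,\qquad
A_3=\frac1n\sum_{i=1}^n\frac{Z_i^2}{m},\qquad A_4=\frac1n\sum_{i=1}^n|Z_i|^p+\frac{W_n}{n}.
\]

\subsection{Tools from large deviations theory}

Let $s_n\to\infty$. We say that $X_n\to b$ \emph{superexponentially} at speed $s_n$ if $s_n^{-1}\log\Pro[\|X_n-b\|_2>\delta]\to-\infty$ for all $\delta>0$. This is the same as an LDP whose rate function is $0$ at $b$ and $+\infty$ elsewhere. It follows from any LDP with speed $\omega(s_n)$ whose rate function vanishes only at $b$. We use the following textbook facts; for (i)--(iii) see \cite[Sections 2.2, 2.3, 4.2]{DZ}.
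\begin{itemize}
\item[(i)] A pair of independent sequences with LDPs at the same speed obeys an LDP with the sum of the rate functions. An LDP is unaffected by adding a sequence that tends to $0$ superexponentially. A continuous map $\Phi$ turns an LDP with rate function $\rate$ into one with rate function $x\mapsto\inf_{\Phi^{-1}(x)}\rate$.
\item[(ii)] (Cram\'er) If $k_n\to\infty$, then $\sqrt{A_1}$ obeys an LDP with speed $k_n$ and rate function $G$.
\item[(iii)] (G\"artner--Ellis) If $s_n^{-1}\log\E e^{us_nX_n}\to\sigma^2u^2/2$ for all $u\in\R$, then $X_n$ obeys an LDP with speed $s_n$ and rate function $\sup_u(ux-\sigma^2u^2/2)$.
\item[(iv)] (Bernstein) If $\eta_i$ are i.i.d.\ and centered, with $\E e^{\varepsilon|\eta_1|}<\infty$ for some $\varepsilon>0$, then there is $c>0$ such that $\Pro[|N^{-1}\sum_{i\leq N}\eta_i|>u]\leq2e^{-cNu^2}$ for all $N\geq1$ and $u\in[0,1]$.
\end{itemize}

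\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Assume the KLS conjecture, so that every $\xi_n$ satisfies \eqref{eq:P}, and assume (a) or (b). Then $\ell=\limsup_{n}s_n/\sqrt{k_n}$ is finite. We claim that
\begin{equation}\label{eq:key}
2|x-1|\leq\sqrt C\,\ell\,\rate(x)\qquad\text{whenever }\rate(x)<\infty .
\end{equation}
The claim contradicts both conditions. In case (a) we have $\ell=0$, so $\rate=+\infty$ outside $\{1\}$. Since \eqref{eq:LDP} with $A=\R$ gives $\inf\rate=0$, it follows that $\rate=\rate_0$. In case (b) we have $\ell>0$, and $t^{-1}\inf_{x>t}\rate(x)\geq2(1-1/t_0)/(\sqrt C\ell)>0$ for all $t>t_0$.

To prove the claim, put $D_n=\big|\|\xi_n\|_2-\sqrt{k_n}\big|$. By isotropy, $\E\|\xi_n\|_2^2=k_n$ and thus $\E\|\xi_n\|_2\leq\sqrt{k_n}$. So \eqref{eq:P}, applied to the norm, gives
\begin{equation}\label{eq:D}
\E D_n^2=2k_n-2\sqrt{k_n}\,\E\|\xi_n\|_2\leq2\Var\|\xi_n\|_2\leq2C .
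\end{equation}
Suppose that \eqref{eq:key} fails at $x$. Choose $0<a<1/\sqrt C$ and $0<\delta<|x-1|$ with $2a\delta>\ell\,\rate(x)$, and set
\[
F_n=\exp\big(a\min\{D_n,\delta\sqrt{k_n}\}\big),\qquad N_n=(\E F_n^2)^{1/2}.
\]
The open set $\{y:|y-1|>\delta\}$ contains $x$, so the lower bound in \eqref{eq:LDP} yields
\[
N_n^2\geq e^{2a\delta\sqrt{k_n}}\,\Pro[|X_n-1|>\delta]\geq\exp\Big(2a\delta\sqrt{k_n}-s_n\big(\rate(x)+o(1)\big)\Big)\longrightarrow\infty .
\]
For $r>0$, split $\E F_n$ according to whether $D_n\leq r$. By Cauchy--Schwarz, Chebyshev, and \eqref{eq:D},
\[
\frac{\E F_n}{N_n}\leq\frac{e^{ar}}{N_n}+\Pro[D_n>r]^{1/2}\leq\frac{e^{ar}}{N_n}+\frac{\sqrt{2C}}{r}.
\]
Letting $n\to\infty$ and then $r\to\infty$, we find $\E F_n/N_n\to0$, that is, $\Var[F_n]/N_n^2\to1$. But $F_n=f_n(\xi_n)$ for a bounded Lipschitz function $f_n$ with $\|\nabla f_n\|_2\leq af_n$ almost everywhere. Hence \eqref{eq:P} gives $\Var[F_n]/N_n^2\leq Ca^2<1$, a contradiction.\hfill$\Box$

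\begin{rmk}
Log-concavity served only to invoke the conjecture. Thus \eqref{eq:key} holds for any random vectors $\xi_n$ with densities that satisfy \eqref{eq:P} and $\E\|\xi_n\|_2^2=k_n\to\infty$, provided that $\ell<\infty$ and the lower bound in \eqref{eq:LDP} holds.

The factor $2$ is optimal. For $p=1$, the isotropic vector $\xi_n=(Z_1,\ldots,Z_n)/\sqrt2$ satisfies \eqref{eq:P} with $C=2$, see \cite{BL}. By the LDP for $V_n$ in the next section, $s_n=\sqrt n$ and $\rate(x)=\sqrt{2(x^2-1)}$ for $x\geq1$. So \eqref{eq:key} reads $x-1\leq\sqrt{x^2-1}$, and the ratio of the two sides tends to $1$ as $x\to\infty$.
\end{rmk}

\section{Proof of Theorem \ref{thm:B} and its generalization}

\begin{thm}[The critical scale, general version]
Theorem \ref{thm:B} holds for the vectors \eqref{eq:Y} whenever $W_n/n\to0$ superexponentially at speed $s_n=\min\{k_n,n^{p/2}\}$.
\end{thm}

Since $s_n=o(n)$, this covers the uniform distribution, as well as the situation of \cite{APT}, where $W_n/n$ obeys an LDP with speed $n$ and a rate function vanishing only at $0$.

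\begin{proof}
By \eqref{eq:rep}, $k_n^{-1/2}\mathscr Z_{n,p}$ has the law of $U_nV_nT_n$, where
\[
U_n=\sqrt{A_1},\qquad V_n=\sqrt{mA_3},\qquad T_n=A_2^{-1/2}A_4^{-1/p}.
\]
By (iv) and the hypothesis, $T_n\to1$ superexponentially at speed $s_n$. If $p\geq2$, then (iv) also gives $V_n\to\sqrt m$ superexponentially at this speed.

If $p<2$, we use Nagaev's theorem in the following form \cite[Theorem 1]{GRR}. If $\eta_i\geq0$ are i.i.d.\ with $t^{-\beta}\log\Pro[\eta_1\geq t]\to-b$ as $t\to\infty$, where $b>0$ and $0<\beta<1$, then
\[
n^{-\beta}\log\Pro\Big[\frac1n\sum_{i=1}^n\eta_i\geq z\Big]\longrightarrow-b(z-\E\eta_1)^\beta\qquad\text{for all }z>\E\eta_1 .
\]
With $\eta_i=Z_i^2$, $b=1/p$, and $\beta=p/2$, we get $n^{-p/2}\log\Pro[V_n\geq y]\to-H(y)$ for $y>\sqrt m$. For $y<\sqrt m$, Chernoff's bound shows that $\Pro[V_n\leq y]$ is exponentially small in $n$, because $Z_i^2\geq0$. As $H$ is continuous and strictly increasing on $[\sqrt m,\infty)$, the sequence $V_n$ obeys an LDP with speed $n^{p/2}$ and rate function $H$.

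Together with (ii), this shows that in all cases the independent sequences $U_n$ and $V_n$ obey LDPs at speed $s_n$, with rate functions $J_U$ and $J_V$, say. Here $J_U=G$ unless $k_n=\omega(n^{p/2})$, in which case $U_n\to1$ superexponentially. Likewise $J_V=H$ unless $k_n=o(n^{p/2})$, in which case $V_n\to\sqrt m$ superexponentially. By (i), $(U_n,V_n,T_n)$ obeys the same LDP as $(U_n,V_n,1)$, and the product of its coordinates has rate function $\inf_{uv=x}\{J_U(u)+J_V(v)\}$. This is the asserted function in each case.
\end{proof}

\section{Proof of Theorem \ref{thm:C} and its generalization}\label{sec:C}

\begin{thm}[Subcritical scales, general version]
Theorem \ref{thm:C} holds for the vectors \eqref{eq:Y} whenever $W_n/(t_n\sqrt n)\to0$ superexponentially at speed $t_n^2$.
\end{thm}

This is the condition on $W_n$ imposed in \cite{APT}. It holds for the uniform distribution because $t_n=o(\sqrt n)$.

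\begin{proof}
Put $h_n=t_n/\sqrt{k_n}\to0$ and $\lambda_n=k_n/n$. By \eqref{eq:rep}, we need the MDP for $(R_n-1)/h_n$. Define
\[
\gamma_i=\frac{g_i^2-1}{2},\qquad \eta_i=\frac{Z_i^2/m-1}{2}-\frac{|Z_i|^p-1}{p},\qquad
L_n=\frac1{k_n}\sum_{i=1}^{k_n}\gamma_i-\frac1n\sum_{i=1}^n\gamma_i+\frac1n\sum_{i=1}^n\eta_i .
\]
When all $A_j$ lie in $[\frac12,\frac32]$, Taylor's formula gives
\[
R_n-1=L_n-\frac{W_n}{pn}+O\big(\max_j|A_j-1|^2\big).
\]
Fix $\delta,M>0$. Suppose that $W_n\leq\delta t_n\sqrt n$, so that $W_n/n\leq\delta h_n$, and that the four empirical means $A_1$, $A_2$, $A_3$, and $A_4-W_n/n$ are within $Mh_n$ of $1$. Then $|R_n-1-L_n|\leq\delta h_n/p+O(h_n^2)\leq\delta h_n$ for large $n$. Since $p\geq2$, (iv) applies to all four means, each of which has at least $k_n$ terms. Thus, for large $n$,
\[
\Pro\big[|R_n-1-L_n|>\delta h_n\big]\leq\Pro[W_n>\delta t_n\sqrt n]+8e^{-cM^2t_n^2},
\]
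with $c>0$ depending only on $p$. As $M$ is arbitrary, $(R_n-1-L_n)/h_n\to0$ superexponentially at speed $t_n^2$. By (i), it suffices to prove the MDP for $L_n/h_n$.

The variables $\gamma_1$ and $\eta_1$ are centered and have finite Laplace transforms near $0$, and $\Var[\gamma_1]=\frac12$. From \eqref{eq:moments} we get $\Var[|Z_1|^p]=p$ and $\Cov(Z_1^2/m,|Z_1|^p)=2$, whence $\Var[\eta_1]=\frac{\kappa-1}{4}-\frac1p$. Now
\[
t_n^2\,\frac{L_n}{h_n}=h_n\Big((1-\lambda_n)\sum_{i=1}^{k_n}\gamma_i-\lambda_n\sum_{i=k_n+1}^n\gamma_i+\lambda_n\sum_{i=1}^n\eta_i\Big)
\]
is a sum of independent terms whose coefficients are at most $h_n$ in modulus. For $\zeta\in\{\gamma_1,\eta_1\}$ we have $\log\E e^{v\zeta}=\frac{v^2}{2}(\Var[\zeta]+o(1))$ as $v\to0$. Hence, for each $u\in\R$,
\[
\frac1{t_n^2}\log\E e^{ut_n^2L_n/h_n}=\frac{u^2}{2}\Big(\frac{(1-\lambda_n)^2}{2}+\frac{\lambda_n(1-\lambda_n)}{2}+\lambda_n\Var[\eta_1]\Big)+o(1)\longrightarrow\frac{\sigma^2u^2}{2},
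\]
and (iii) completes the proof.
\end{proof}

\end{document}
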